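# Forecasting for Swap Regret in Arbitrarily High Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how well one forecaster can serve every downstream agent when the payoff-relevant state has very high, or even unbounded, dimension $d$. Known forecasters with polynomial swap regret rates pay a polynomial factor in $d$, so their guarantees are vacuous until the number of rounds $T$ exceeds $d$. Those that avoid this factor need a number of rounds exponential in the inverse accuracy. We show when the dimension can be removed at a polynomial rate, and we identify the optimal exponent, which is $3/4$.

When states lie in the Euclidean ball, we guarantee every exactly best-responding agent with $k$ actions swap regret $\tilde O((kT)^{3/4})$, with no dependence on $d$. For each fixed $k\ge 6$, the minimax rate is $\tilde\Theta(\min\{\sqrt{dT},T^{3/4}\})$. When states lie in the cube, the answer depends on how agents respond. Logistic responders can be guaranteed $\tilde O(k^{1/4}T^{3/4}\sqrt{\log d})$, and the exponent of $T$ is again optimal. For exact best responders, every forecaster incurs $\tilde\Omega(\min\{\sqrt{dT},T\})$. Smooth response therefore buys an exponential improvement in the dependence on the dimension.

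## 1 Introduction

An agent has low *swap regret* if she could not have gained much, in hindsight, by replacing each action she played with another action of her choice. She can secure this for herself. With $k$ actions, the algorithm of Blum and Mansour (2007) has swap regret $\tilde O(\sqrt{kT})$ over $T$ adversarial rounds. This bound does not depend on how complicated the world is, because the algorithm looks only at her own $k$ payoffs.

Roth and Shi (2024) asked for one forecaster that does this work for everybody. The forecaster predicts a $d$-dimensional state without knowing anyone's utility function, and agents respond as though the prediction were correct. Calibrated forecasts suffice (Foster and Vohra, 1997), but classical calibration rates have $d$ in the exponent. Roth and Shi moved $d$ out of the exponent for agents who respond smoothly, or who round their utility functions. Rivkin et al. (2026) removed these behavioral assumptions and obtained regret $\tilde O(d\sqrt{kT})$ for exact best responders.

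These guarantees all become vacuous when $d\ge T$. Yet a forecaster meant for everybody has to describe everything that anybody cares about, which may be the returns of many assets or an infinite list of kernel features. An agent learning on her own pays nothing for this richness. Must a shared forecaster pay for it, and if not, how fast can it drive swap regret to zero?

### 1.1 Our Contributions

We answer these questions for the Euclidean ball and for the cube. The table states our results for $k$ polylogarithmic in $T$, up to factors polylogarithmic in $T$.

| States | Response | Upper bound | Lower bound (Theorem 3) |
|---|---|---|---|
| Ball | exact | $\min\{\sqrt{dT},T^{3/4}\}$ (Theorem 1) | $\min\{\sqrt{dT},T^{3/4}\}$ |
| Cube | logistic | $T^{3/4}\sqrt{\log d}$ (Theorem 2) | $\min\{\sqrt{dT},T^{3/4}\}$ |
| Cube | exact | $d\sqrt T$ (Rivkin et al.) | $\min\{\sqrt{dT},T\}$ |

The first row determines the minimax rate for every $d$ and $T$. The dimension stops mattering at $d=\sqrt T$. Beyond that point, average regret $\epsilon$ takes $\tilde\Theta(\epsilon^{-4})$ rounds, compared with $\tilde\Theta(\epsilon^{-2})$ for an agent who learns by herself. The upper bound holds in infinite dimension, so it covers nonlinear utilities in the unit ball of any reproducing kernel Hilbert space with a bounded kernel. In that case the prediction is a signed combination of past outcomes.

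The other two rows separate the response models. In the cube, average regret $1/\mathrm{polylog}(d)$ takes $\mathrm{polylog}(d)$ rounds for logistic responders with a suitable temperature. It takes more than $d$ rounds for exact best responders, even those with six actions. So the smoothness assumption of Roth and Shi, which can be dropped at the cost of a polynomial in $d$, is necessary for rates logarithmic in $d$.

The upper bounds combine familiar tools. The main technical work is in the lower bound, which traps the forecaster between two demands. Low swap regret forces predictions to track a moving hidden signal at its finest time scale. But predictions that track the signal let an agent tell different stretches of time apart, and she then regrets not having bet on noise.

### 1.2 Related Work

The closest works are Roth and Shi (2024) and Rivkin et al. (2026), described above. Kleinberg et al. (2023) give external regret guarantees for all agents. Hu and Wu (2024) remove the dependence on $k$ when $d=1$. Lu, Roth and Shi (2025) treat nonlinear utilities through finite basis expansions.

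Peng (2025) and Fishelson et al. (2025) give calibration algorithms with mild or no dependence on $d$; see also Fishelson and Mohri (2026). Their number of rounds grows exponentially in $1/\epsilon$. In the batch setting, Tang et al. (2025) obtain dimension-free decision calibration for smooth responders in kernel spaces, and show that auditing it for exact best responders needs a number of samples that grows with the dimension. Theorem 2 is an online relative of their positive result. Theorem 1 shows that, for swap regret in Hilbert space, exact best response is no obstacle.

Several of our ingredients are borrowed. Lemma 1 is a version of the unbiased prediction method of Noarov et al. (2023); Farina and Perdomo (2026) give a general reduction of this kind. Lemma 3 is the online PCA procedure of Boutsidis et al. (2015). Theorem 2 uses Maurey's sampling method (Pisier, 1981) with chaining. Our outcome sequence walks along the leaves of a tree, as in the swap regret lower bounds of Dagan et al. (2024), Peng and Rubinstein (2024) and Daskalakis et al. (2024). Those bounds use agents with very many actions, whereas ours use few. Lemma 5 is in effect a statement about linear swap regret, for which Anagnostides et al. (2026) prove lower bounds.

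## 2 Model and Preliminaries

### 2.1 Predictions and Decisions

The state space $\mathcal C\subset\mathbb R^d$ is the Euclidean unit ball or the cube $[-1,1]^d$. In each round $t\in[T]$:

1. The adversary, knowing the past, chooses an outcome $y_t\in\mathcal C$.
2. The learner, knowing the past but not $y_t$, samples a prediction $\hat y_t\in\mathcal C$.
3. Agents act on $\hat y_t$, and $y_t$ is revealed.

An *agent* has an ordered set $\mathcal A$ of at most $k$ actions and a utility function $u(a,y)=\langle v_a,y\rangle+c_a$ with values in $[-1,1]$ on $\mathcal C$. Thus $\|v_a\|_2+|c_a|\le1$ for the ball, and $\|v_a\|_1+|c_a|\le 1$ for the cube. The learner knows $k$ and the response rule, but not the utility functions. In the upper bounds we assume $2\le k\le T$.

**Definition 1 (Responses).** Given a prediction $p$, an *exact best responder* plays the first maximizer of $u(\cdot,p)$. A *logistic responder* with parameter $\eta>0$ plays $a$ with probability proportional to $\exp(\eta u(a,p))$. In both cases $q(u,p)$ denotes her distribution over actions.

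We use two standard facts about logistic response. Its expected utility at $p$ is within $(\ln k)/\eta$ of the maximum. Also,
$$\|q(u,p)-q(u',p)\|_1\le2\eta\max_a|u(a,p)-u'(a,p)|.\tag{1}$$

**Definition 2 (Swap Regret).** The regret of an agent to $\phi:\mathcal A\to\mathcal A$ is
$$\mathrm{Reg}(u,\phi)=\sum_{t=1}^T\ \mathbb E_{a\sim q(u,\hat y_t)}\big[u(\phi(a),y_t)-u(a,y_t)\big].$$

Our upper bounds control $\mathbb E\max_\phi \mathrm{Reg}(u,\phi)$ for every agent, against adaptive adversaries. Our lower bounds hold for a fixed agent, a fixed $\phi$ and a fixed outcome sequence.

### 2.2 Conditionally Unbiased Predictions

Both of our forecasters make predictions that pass a finite family of tests.

**Lemma 1.** *Let $\pi$ be a distribution with full support on a finite set $\mathcal G$. Suppose that before round $t$ the learner knows a compact convex set $\mathcal Y_t\ni y_t$, a finite menu of distributions over predictions, and functions $g_t(\hat y,y)\in[-1,1]$, for $g\in\mathcal G$, that are affine in $y$. Suppose that for each $y\in\mathcal Y_t$, some distribution on the menu has $\mathbb E\,g_t(\hat y,y)\le2/T$ for all $g$. Then the learner can mix over the menus so that, for a random variable $W\ge 0$ with $\mathbb EW\le3$, every $g\in\mathcal G$ satisfies*
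$$\sum_{t=1}^Tg_t(\hat y_t,y_t)\le\sqrt T\Big(2\sqrt{1+\ln(1/\pi_g)}+W\Big).$$

*Proof.* Let $b_g=1+\ln(1/\pi_g)$ and $\lambda_g=\min\{1,\sqrt{b_g/T}\}$. Let $S_{g,t}$ be the sum of the test values through round $t$, and put
$$w_{g,t}=\pi_g\exp(\lambda_gS_{g,t}-\lambda_g^2t),\qquad \Phi_t=\sum_gw_{g,t}.$$
The quantity $\sum_gw_{g,t-1}e^{-\lambda_g^2}\lambda_g\,\mathbb E\,g_t(\hat y,y)$ is linear in the learner's mixture and affine in $y$. By the hypothesis and the minimax theorem, some mixture keeps it at most $2\Phi_{t-1}/T$ for all $y\in\mathcal Y_t$. The learner plays this mixture.

Since $e^x\le1+x+x^2$ for $|x|\le1$ and $e^{-\lambda^2}(1+\lambda^2)\le1$, we get $\mathbb E\Phi_t\le(1+2/T)\,\mathbb E\Phi_{t-1}$. Hence $W=\ln(1+\Phi_T)$ has mean at most $\ln(1+e^2)\le3$. If $b_g\le T$, then $w_{g,T}\le e^W$ gives $S_{g,T}\le\lambda_gT+(b_g+W)/\lambda_g$, which implies the claim. Otherwise $S_{g,T}\le T\le\sqrt{Tb_g}$. ∎

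Below we describe tests for agents with exactly $k$ actions. Including the tests for each smaller number of actions adds only $\ln k$ to every $\ln(1/\pi_g)$.

## 3 Predictions in the Euclidean Ball

An exact best responder divides the state space along arbitrary hyperplanes, with no margin. We cannot afford to be unbiased on all such regions in $\mathbb R^d$. Instead we predict inside a small subspace, which grows as outcomes arrive.

**Theorem 1.** *Let $\mathcal C$ be the Euclidean unit ball in any dimension $d$. There is a forecaster such that every exact best responder with at most $k$ actions has*
$$\mathbb E\max_\phi\mathrm{Reg}(u,\phi)=O\Big(\min\{k\sqrt{dT},\,(kT)^{3/4}\}\sqrt{\ln T}\Big).$$

### 3.1 Predicting in a Growing Subspace

**Lemma 2.** *Let $D\le T$. Suppose each outcome $x_t$ lies in the unit ball of $\mathbb R^D$ and is supported on the first $j_t$ coordinates, where $j_t$ is known before round $t$. There is a forecaster, with predictions $\hat x_t$ in that ball and on those coordinates, such that the actions $a_t$ of every exact best responder satisfy*
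$$\mathbb E\max_\phi\sum_t\langle v_{\phi(a_t)}-v_{a_t},\,x_t-\hat x_t\rangle=O\big(k\sqrt{DT\ln T}\big).$$
*This remains true if the agent's coefficients on a coordinate are fixed only just before that coordinate first becomes available.*

*Proof.* The menu in round $t$ consists of the laws of $(1-\frac1T)p+\frac1T\zeta$. Here $p$ ranges over a $1/T$-net of the unit ball in the first $j_t$ coordinates, and $\zeta$ is uniform on $[-D^{-1/2},D^{-1/2}]^{j_t}$. Every possible outcome is within $3/T$ of the whole support of one of these laws.

We first encode the sign of an affine function $w_0+\sum_iw_ix_i$ in a way that works for every number $j$ of available coordinates. Let $\mu_j=\max_{0\le i\le j}|w_i|$ and $f_j=(w_0+\sum_{1\le i\le j}w_ix_i)/\mu_j$, with $0/0=0$. Then $f_0\in\{-1,0,1\}$ and
$$f_j=\lambda_jf_{j-1}+\omega_jx_j,\qquad \lambda_j=\mu_{j-1}/\mu_j\in[0,1],\quad\omega_j=w_j/\mu_j\in[-1,1].$$
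Round every $\lambda_j$ and $\omega_j$ toward zero to a multiple of $\delta=1/(4k^2T^2D^4)$, and let $\tilde f_j$ follow the rounded recursion. There are at most $3(3/\delta)^{2D}$ such *codes*. Since $|f_{j-1}|\le D$ on the ball, each step adds at most $(D+1)\delta$ to the error. So $|\tilde f_j-f_j|\le2D^2\delta$.

We claim that, given the past, $f_j(\hat x_t)$ and $\tilde f_j(\hat x_t)$ have different signs with probability at most $1/(k^2T)$, where $j=j_t$. If $\mu_j=0$, both vanish. If $\mu_j>0$ and all linear coefficients of $f_j$ are below $1/(2D)$ in absolute value, then its constant term is $\pm1$, so $|f_j|\ge1/2$ and the signs agree. Otherwise the noise $\zeta$ gives $f_j(\hat x_t)$ a density of at most $TD^{3/2}$. Then $\Pr[|f_j(\hat x_t)|\le2D^2\delta]\le4TD^{7/2}\delta$, which proves the claim.

A test consists of a code for each pair of actions and, for each action $a$, a vector $z_a$ from a $1/T$-net of the ball of radius 2. Let $\tilde a(\hat x)$ be the action that wins all its coded comparisons, with ties going to the earlier action. If there is no such action, take the first one. Set
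$$g_t(\hat x,x)=\tfrac14\langle z_{\tilde a(\hat x)},x-\hat x\rangle.$$
We have $\ln|\mathcal G|=O(k^2D\ln T)$, and we apply Lemma 1 with uniform $\pi$.

Given an agent and $\phi$, take the codes of the functions $u(a,\cdot)-u(b,\cdot)$ and take $z_a$ within $1/T$ of $v_{\phi(a)}-v_a$. In round $t$ the codes use only coefficients that are already fixed. By the claim, the expected number of rounds with $\tilde a(\hat x_t)\ne a_t$ is at most one, and these rounds do not depend on $\phi$. In every other round, the summand in the lemma is at most $4g_t+2/T$. ∎

### 3.2 Choosing the Subspace

**Lemma 3 (Online PCA; Boutsidis et al., 2015).** *One can maintain online a growing list of at most $D$ orthonormal vectors with the following property. If $r_t$ is the component of $y_t$ orthogonal to the list as it stands before round $t$, then $\|\sum_tr_tr_t^\top\|_{\mathrm{op}}\le T/D+1$.*

*Proof.* Start with $Q=0$ and add $r_tr_t^\top$ to $Q$ after round $t$. While $Q$ has an eigenvalue $\lambda\ge T/D$, append a corresponding unit eigenvector $e$ to the list and subtract $\lambda ee^\top$ from $Q$.

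The range of $Q$ stays orthogonal to the list, so the list is orthonormal. Each subtracted eigenvalue lies in $[T/D,T/D+1]$, and the total trace added is at most $T$. So there are at most $D$ subtractions. Finally, $\sum_tr_tr_t^\top$ is the sum of the final $Q$ and the subtracted terms. These have mutually orthogonal ranges and norms at most $T/D+1$. ∎

*Proof of Theorem 1.* Let $D=\lceil\sqrt{T/k}\,\rceil$. If $d\le D$, apply Lemma 2 in $\mathbb R^d$ with all coordinates available. Otherwise run Lemma 3, let $x_t$ be the coordinates of $y_t$ in the current list, and apply Lemma 2 to the $x_t$. Predict the vector $\hat y_t$ with coordinates $\hat x_t$.

Let $U$ have the final list as its columns, padded with zeros, so that $y_t-\hat y_t=U(x_t-\hat x_t)+r_t$. Since $a_t$ is a best response to $\hat y_t$,
$$\mathrm{Reg}(u,\phi)\le\sum_t\langle U^\top(v_{\phi(a_t)}-v_{a_t}),x_t-\hat x_t\rangle+\sum_t\langle v_{\phi(a_t)}-v_{a_t},r_t\rangle.$$
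Lemma 2 bounds the first sum by $O(k\sqrt{DT\ln T})$ in expectation. For the second, let $n_a$ count the plays of $a$. By Cauchy–Schwarz and Lemma 3, it is at most
$$\sum_a2\sqrt{n_a}\sqrt{T/D+1}\le2\sqrt{kT(T/D+1)}.$$
Substituting the value of $D$ completes the proof. ∎

## 4 Predictions in the Cube

In the cube, no small subspace captures the outcomes. But every utility function is an average of coordinate functions, and a logistic responder behaves almost the same if we replace that average by a sample.

**Theorem 2.** *Let $\mathcal C=[-1,1]^d$ and $\eta\ge1$. There is a forecaster such that, for logistic responders with parameter $\eta$ and at most $k$ actions,*
$$\mathbb E\sup_u\max_\phi\mathrm{Reg}(u,\phi)\le\frac{T\ln k}{\eta}+O\Big(\eta\sqrt{kT\ln(2d)}\,\ln^{3/2}T\Big).$$
*For $\eta=(T/k)^{1/4}$ this is $O(k^{1/4}T^{3/4}\sqrt{\ln(2d)}\ln^{3/2}T)$.*

*Proof.* Call the $2d+2$ functions $\pm1$ and $\pm y_j$ *atoms*. Each $u(a,\cdot)$ is a convex combination of atoms. Let $u^\ell$ be the random utility function that replaces each such combination by the average of $2^\ell$ independent draws from it. Put $\delta_\ell=\sqrt{2\ln(2kT)/2^\ell}$ and $L=\lceil\log_2T\rceil$.

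For fixed $p$, Hoeffding's inequality gives $\max_a|u^\ell(a,p)-u(a,p)|\le\delta_\ell$ except with probability $1/T$. Define $\Delta^\ell(p)=q(u^\ell,p)-q(u^{\ell-1},p)$ if this vector has $\ell_1$ norm at most $4\eta\delta_{\ell-1}$, and $\Delta^\ell(p)=0$ otherwise. By (1), the truncation occurs with probability at most $2/T$. Telescoping, for every $p$,
$$q(u,p)=\mathbb E\,q(u^0,p)+\sum_{\ell=1}^L\mathbb E\,\Delta^\ell(p)+e(p),\qquad\|e(p)\|_1\le2\eta\delta_L+\frac{4L+2}{T}.\tag{2}$$

Our tests have the form
$$g(\hat y,y)=\tfrac12\sum_a\omega_a(\hat y)\big(\theta_a(y)-\theta_a(\hat y)\big),$$
where $\theta_1,\dots,\theta_k$ are atoms. At level $0$, the weight function $\omega$ is any possible value of $q(u^0,\cdot)$, over all $u$. At level $\ell\ge1$, it is any possible value of $\Delta^\ell/(4\eta\delta_{\ell-1})$. Level $\ell$ has at most $(2d+2)^{k2^{\ell+1}}$ tests, and we spread prior mass proportional to $2^{-\ell}$ uniformly over them. The menu consists of the points of a $1/T$-grid. By Lemma 1, every test at level $\ell$ has total at most
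$$\Gamma_\ell=O\big(\sqrt{Tk2^\ell\ln(2d)}\big)+W\sqrt T.$$

Now fix any agent and any $\phi$, and let $h_a=u(\phi(a),\cdot)-u(a,\cdot)$. The guarantee of logistic response at $\hat y_t$ gives
$$\mathrm{Reg}(u,\phi)\le\frac{T\ln k}\eta+\sum_t\sum_aq_a(u,\hat y_t)\big(h_a(y_t)-h_a(\hat y_t)\big).$$
Each $h_a$ is twice a convex combination of atoms. By (2), the double sum is therefore at most
$$4\Gamma_0+16\eta\sum_{\ell=1}^L\delta_{\ell-1}\Gamma_\ell+4T\sup_p\|e(p)\|_1.$$
This holds for all $u$ and $\phi$ at once. Each term $\delta_{\ell-1}\Gamma_\ell$ has mean $O(\sqrt{kT\ln(2d)\ln T})$, and $T\delta_L=O(\sqrt{T\ln T})$. ∎

## 5 The Limits of Prediction in High Dimensions

We now show that the exponent $3/4$ cannot be improved, and that Theorem 2 fails for exact best responders.

**Theorem 3.** *There is an absolute constant $C$ such that the following holds for all $d,T\ge C$. For every forecaster there are an outcome sequence, an agent with at most $\ln^CT$ actions and a function $\phi$ with $\mathbb E\,\mathrm{Reg}(u,\phi)\ge B/\ln^CT$, where:*

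*(a) $B=\min\{\sqrt{dT},T^{3/4}\}$ in the ball, for exact best responders or for logistic responders with any $\eta$;*

*(b) $B=\min\{\sqrt{dT},T^{3/4}\}$ in the cube, for logistic responders with any $\eta$;*

*(c) $B=\min\{\sqrt{dT},T\}$ in the cube, for exact best responders.*

*For exact best responders, the agent can be taken to have at most six actions.*

The proof has three steps. Lemma 4 turns low swap regret into approximate calibration of two-dimensional projections of the forecast. Lemma 5 uses this to show that the forecast tracks a hidden signal. Lemma 6 shows that tracking creates swap regret.

### 5.1 The Outcome Sequence

Fix a large power of two $n=2^H\le\min\{d/3,T\}$, and set
$$\Lambda=H+1,\quad R=\Lambda^8,\quad\rho=\Lambda^{-10},\quad\tau=\lceil T/n\rceil,\quad\gamma=\frac1{32R\sqrt{2\tau}}.$$
Asymptotic notation in this section refers to $H\to\infty$.

Take a complete binary tree with $n$ leaves. Its nodes, together with one unused symbol, form an index set of size $2n$. Split the rounds into $n$ consecutive blocks of length at most $\tau$, and assign them to the leaves from left to right. Let $i_t$ be the leaf of round $t$, and let $\chi_t\in\{0,1\}^{2n}$ indicate the path from the root to $i_t$.

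Let $N=1$ for the ball and $N=n$ for the cube. Draw independent uniform signs $s_x$ for each index $x$, and $\beta_{l,i}$ for each $l\in[N]$ and each leaf $i$. Given these, draw independent signs $\nu_{t,l}$ with mean $\gamma\beta_{l,i_t}$. We define the outcomes, with unused coordinates set to zero, together with linear functions $m_x$ and $\nu_l$.

- **Ball.** Let $y_t=\big(\frac1\Lambda\sum_x\chi_{t,x}s_xe_x,\ \frac12\nu_{t,1}\big)$. Put $m_x(y)=\Lambda s_xy_x$ and $\nu_1(y)=2y_{2n+1}$.
- **Cube.** Let $g_x\in\{\pm1\}^{2n}$ be the rows of a Hadamard matrix, and let $y_t=\big(\frac1\Lambda\sum_x\chi_{t,x}s_xg_x,\ \nu_{t,1},\dots,\nu_{t,n}\big)$. Put $m_x(y)=\Lambda s_x\langle g_x,y_{1:2n}\rangle/(2n)$ and $\nu_l(y)=y_{2n+l}$.

In both cases $y_t\in\mathcal C$, $m(y_t)=\chi_t$ and $\nu_l(y_t)=\nu_{t,l}$. Moreover, $\|m(y)\|_2\le\Lambda$ and $|\nu_l(y)|\le2$ on all of $\mathcal C$.

From now on, $t$ is a uniformly random round, and expectations average over all randomness. We write $\hat m=m(\hat y_t)$.

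### 5.2 Connecting Agent Swap Regret and Bias

Let $G=\rho\mathbb Z\cap[-R,R]$ and $K=|G|^2$. Suppose that $\mathbb E\,\mathrm{Reg}(u,\phi)\le\epsilon T$ for every outcome sequence, every agent with at most $K$ actions and every $\phi$. The same bound then holds on average over any joint distribution of agents and outcome sequences that is independent of the learner's coins.

Let $\xi=0$ for exact best responders and $\xi=(\ln K)/\eta$ for logistic responders. Put $\alpha=1/(42R^2\sqrt n)$. Put $\alpha'=\alpha$ for the ball and $\alpha'=1/(6R^2)$ for the cube. The next three lemmas assume
$$\epsilon\le\alpha'\rho^2\qquad\text{and}\qquad\xi\le\alpha\rho^2.\tag{3}$$

Pairs of actions are ordered lexicographically. For a function $X$ on $\mathcal C$, we write $\bar X$ for $X(\hat y_t)$ clipped to $[-R,R]$. For a random variable $V$, $\|V\|_{L^r}$ denotes $(\mathbb E|V|^r)^{1/r}$.

**Lemma 4.** *Let $X$ and $Z$ be random affine functions on $\mathcal C$, which may depend on the hidden signs. Suppose $|X|,|Z|\le10\Lambda\sqrt n$ on $\mathcal C$ and $|Z(y_t)|\le\Lambda$. For the cube, suppose also that $|Z|\le\Lambda$ on $\mathcal C$. Then*
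$$\big|\mathbb E[\bar X\,(Z(y_t)-\bar Z)]\big|\le6R\rho.$$
*If $|Z(y_t)|\le1$ always, then also $\Pr[|Z(\hat y_t)|>2]\le8\rho^2$.*

*Proof.* Consider the agent with actions $(a,b)\in G^2$ and utility
$$\alpha\big(2aX(y)-a^2\big)+\alpha'\big(2bZ(y)-b^2\big).$$
Each of the two terms has absolute value at most $1/2$. Let $(a,b)$ be her action in round $t$.

Write $X=X(\hat y_t)$ for the moment. Since $\bar X$ is the projection of $X$ onto $[-R,R]$, we have $(a-X)^2\ge(a-\bar X)^2+(\bar X-X)^2$. The best grid point $a^*$ has $(a^*-X)^2\le\rho^2+(\bar X-X)^2$. Her expected utility at $\hat y_t$ is within $\xi$ of optimal, and the same reasoning applies to $b$. Therefore
$$\mathbb E(a-\bar X)^2\le\rho^2+\xi/\alpha\le2\rho^2,\qquad\mathbb E(b-\bar Z)^2\le2\rho^2.\tag{4}$$

Let $\zeta=\mathbb E[Z(y_t)\mid a,b]$. The swap function that keeps $a$ and replaces $b$ by the grid point nearest $\zeta$ gains at least $\alpha'(\mathbb E(b-\zeta)^2-\rho^2)$ per round. By (3), $\mathbb E(b-\zeta)^2\le2\rho^2$. Now
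$$\mathbb E[\bar X(Z(y_t)-\bar Z)]=\mathbb E[a(\zeta-b)]+\mathbb E[(\bar X-a)(Z(y_t)-b)]+\mathbb E[\bar X(b-\bar Z)].$$
The three terms have absolute values at most $\sqrt2R\rho$, $2\sqrt2R\rho$ and $\sqrt2R\rho$, which proves the first claim. For the second, $|\zeta|\le1$ and $\mathbb E(\bar Z-\zeta)^2\le8\rho^2$, so Markov's inequality applies. ∎

The two geometries differ in the size of $\alpha'$. In the cube, $Z$ will be a multiple of a single coordinate, so the agent can put substantial utility on it. An exact best responder reacts to $X$ however small $\alpha$ is. A logistic responder does so only when $\eta$ is large.

### 5.3 Low Swap Regret Forces Tracking

**Lemma 5.** $\mathbb E\,\hat m_{i_t}\ge1/2$.

*Proof.* We first show that for every fixed matrix $M$ with $\|M\|_{\mathrm{op}}\le6$ and every fixed vector $w$ with $\|w\|_2\le1$,
$$\big|\mathbb E\langle M\hat m+w,\ \chi_t-\hat m\rangle\big|\le\delta,\qquad\text{where }\delta=O(\Lambda^{-3/2}).\tag{5}$$

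We use a random vector $\sigma\in\{\pm1\}^{2n}$. For the ball, it is uniform and independent of everything else. For the cube, $\sigma_x=s_xg_x(j)$ for an independent uniform $j\in[2n]$. In both cases $\mathbb E\,\sigma\sigma^\top=I$ conditional on the hidden signs, the transcript and $t$. Define
$$X(y)=\langle\sigma,Mm(y)+w\rangle,\qquad Z(y)=\langle\sigma,m(y)\rangle.$$
For the cube, $Z(y)=\Lambda y_j$. So the hypotheses of Lemma 4 hold in both cases.

Abbreviate $X=X(\hat y_t)$ and $Z=Z(\hat y_t)$. The expectation in (5) equals $\mathbb E[X(Z(y_t)-Z)]$. We have $\|X\|_{L^2}\le7\Lambda$. We also have $\|Z\|_{L^4}\le2\Lambda$, by boundedness for the cube and by the fourth moment bound for Rademacher sums for the ball. Using $|X-\bar X|\le|X|^{3/2}R^{-1/2}$, $|Z-\bar Z|\le Z^2/R$ and Hölder's inequality,
$$\big|\mathbb E[(X-\bar X)(Z(y_t)-Z)]\big|\le(7\Lambda)^{3/2}R^{-1/2}\cdot3\Lambda,\qquad\big|\mathbb E[\bar X(\bar Z-Z)]\big|\le28\Lambda^3/R.$$
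Adding the bound $6R\rho$ from Lemma 4 proves (5).

Let $x_0,\dots,x_H=i_t$ be the path of round $t$, and let $x'_h$ be the sibling of $x_h$. We apply (5) three times.

*The root has weight about one.* Taking $M=0$ and $w=e_{x_0}$ gives $\mathbb E\,\hat m_{x_0}\ge1-\delta$.

*Weights are nearly additive.* For an internal node $x$, let $(Am)_x$ be $m_x$ minus the sum of $m$ over the two children of $x$. Then $A\chi_t=0$ and $\|A\|_{\mathrm{op}}\le1+\sqrt2$. Taking $M=A^\top A$ and $w=0$ gives $\mathbb E\|A\hat m\|_2^2\le\delta$.

*Siblings have total weight about zero.* For each left child $x$ with right sibling $x'$, let $(Jm)_{x'}=m_x$ and $(Jm)_x=-m_{x'}$. Set the other two coordinates of $Jm$ to zero. The matrix $J$ is skew-symmetric, so $\langle J\hat m,\hat m\rangle=0$. Taking $M=J$ and $w=0$ gives
$$\Big|\,\mathbb E\Big[\sum_{h:\,x'_h\text{ is a left child}}\hat m_{x'_h}-\sum_{h:\,x'_h\text{ is a right child}}\hat m_{x'_h}\Big]\Big|\le\delta.$$
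A right sibling $x'_h$ has not yet been visited. Its sign $s_{x'_h}$ is therefore independent of $\hat y_t$, and $\hat m_{x'_h}$ has mean zero given $t$. So the second sum has mean zero, and $|\mathbb E\sum_{h=1}^H\hat m_{x'_h}|\le\delta$.

Telescoping along the path,
$$\hat m_{i_t}=\hat m_{x_0}-\sum_{h=1}^H\hat m_{x'_h}-\sum_{h=0}^{H-1}(A\hat m)_{x_h}.$$
Hence $\mathbb E\,\hat m_{i_t}\ge1-2\delta-\sqrt{H\delta}=1-o(1)$. ∎

### 5.4 Tracking Creates Swap Regret

The sign $\beta_{l,i}$ biases the noise in block $i$ too slightly for the learner to detect. An agent whose utility function contains these signs can nevertheless read the current one off a forecast that tracks the current leaf.

**Lemma 6.** $\epsilon\ge\gamma/(20R)$.

*Proof.* Draw $l\in[N]$ uniformly, and let $X(y)=\sum_{i}\beta_{l,i}m_i(y)$, where the sum is over leaves. Then $|X|\le\Lambda\sqrt n$ on $\mathcal C$. Write $\beta=\beta_{l,i_t}$, so that $X(y_t)=\beta$. We first show
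$$\Pr[|X(\hat y_t)|>R/2]=o(1/\Lambda).\tag{6}$$
For the ball, apply the second claim of Lemma 4 to the pair $(0,X)$. For the cube, let $\mathbf B$ be the $n\times n$ matrix of signs $\beta_{l,i}$. A matrix of independent uniform signs has $\mathbb E\|\mathbf B\|_{\mathrm{op}}^2=O(n)$ (Vershynin, 2018, Theorem 4.4.5). Averaging over $l$ gives
$$\mathbb EX(\hat y_t)^2\le\Lambda^2\,\mathbb E\|\mathbf B\|_{\mathrm{op}}^2/n=O(\Lambda^2),$$
and (6) follows from Markov's inequality.

Let $\mathcal F$ be generated by $t$, $l$, the learner's coins, the outcomes before round $t$, and all hidden signs other than $\beta$. Its only information about $\beta$ is fewer than $\tau$ independent signs with mean $\gamma\beta$. Two signs with means $\gamma$ and $-\gamma$ have KL divergence at most $4\gamma^2$. Pinsker's inequality gives
$$\mathbb E\big|\mathbb E[\beta\mid\mathcal F]\big|\le\gamma\sqrt{2\tau}=\frac1{32R}.\tag{7}$$

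Write $X(\hat y_t)=X'+\beta\hat m_{i_t}$, where $X'$ and $\hat m_{i_t}$ are $\mathcal F$-measurable. By (7), replacing $\beta$ by a fresh uniform sign changes the mean of $\beta\bar X$ by at most $1/32$. After the replacement, its conditional mean given $\mathcal F$ is
$$\tfrac12\big[\mathrm{clip}(X'+\hat m_{i_t})-\mathrm{clip}(X'-\hat m_{i_t})\big].$$
This equals $\hat m_{i_t}$ whenever $|X(\hat y_t)|\le R/2$, and it always differs from $\hat m_{i_t}$ by at most $\Lambda$. Lemma 5 and (6) now give
$$\mathbb E[\beta\bar X]\ge\tfrac12-\tfrac1{32}-o(1).$$

Consider the agent with actions $(a,b)\in G\times\{\pm1\}$ and utility
$$\alpha\big(2aX(y)-a^2\big)+\tfrac14\,b\,\nu_l(y).$$
As in (4), $\mathbb E(a-\bar X)^2\le2\rho^2$, so $\mathbb E[a\beta]\ge1/4$. Her utility is a sum of separate terms in $a$ and $b$. Under either response rule, the law of $b$ therefore depends only on $\nu_l(\hat y_t)$, which is $\mathcal F$-measurable. By (7), $\mathbb E[b\beta]\le1/(32R)$.

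Let her keep $a$ and replace $b$ by a random sign with mean $a/R$. This deviation is a mixture of swap functions. Given the hidden signs and her action, $\nu_{t,l}$ has mean $\gamma\beta$. So the deviation gains, per round,
$$\frac\gamma4\,\mathbb E\Big[\Big(\frac aR-b\Big)\beta\Big]\ge\frac\gamma4\Big(\frac1{4R}-\frac1{32R}\Big)\ge\frac\gamma{20R}.\qquad∎$$

### 5.5 Completing the Proof

*Proof of Theorem 3.* Let $n$ be the largest power of two that is at most $\min\{d/3,\sqrt T\}$ in cases (a) and (b), and at most $\min\{d/3,T\}$ in case (c). Then $\sqrt{nT}=\Theta(B)$, and $R$, $1/\rho$ and $K$ are polylogarithmic in $T$. It suffices to show $\epsilon\ge\sqrt{n/T}/\mathrm{polylog}(T)$. There are three possibilities.

If (3) holds, Lemma 6 gives $\epsilon\ge\sqrt{n/T}/(1280R^2)$.

If $\epsilon>\alpha'\rho^2$, then $\epsilon\ge1/\mathrm{polylog}(T)$ in case (c), which suffices because $n\le T$. In cases (a) and (b) we get $\epsilon\ge n^{-1/2}/\mathrm{polylog}(T)$, which suffices because $n\le\sqrt T$.

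If $\xi>\alpha\rho^2$, the response is logistic and $1/\eta>\alpha\rho^2/\ln K$. Take an agent whose two actions have constant utilities $0$ and $\min\{1,1/\eta\}$. She plays the worse one with probability at least $1/4$. So again $\epsilon\ge n^{-1/2}/\mathrm{polylog}(T)$.

It remains to reduce to six actions for exact best responders. In that case we used the regret bound only for the agents of Lemmas 4 and 6. The regret of such an agent to $\phi$ is a sum, over her at most $K$ actions $z$, of the regret from replacing $z$ alone by $\phi(z)$.

Restrict her to the actions $z$, $\phi(z)$ and the at most four grid neighbors of $z$, keeping their order. Her utility is separable and concave in the two components of the action, and ties are broken lexicographically. So the restricted agent plays $z$ on exactly the same predictions as the original one. If all six-action agents have regret at most $\epsilon'T$, the argument above therefore applies with $\epsilon=K\epsilon'$. This costs one more polylogarithmic factor. ∎

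## 6 Discussion and Conclusion

A shared forecaster need not pay polynomially for the dimension of the state. In Hilbert space it can serve every exact best responder at a dimension-free rate. In the cube it can serve every logistic responder with only a logarithmic dependence on $d$. In both settings the price is a change in the exponent from $1/2$ to $3/4$, and no forecaster can avoid it. For exact best responders in the cube, a polynomial dependence on $d$ is unavoidable as well.

Our results concern rates only. Both forecasters maintain exponentially many tests, so we do not answer the question of Roth and Shi about computational efficiency. Nor do we determine the best action-independent rate in a fixed dimension. The logarithmic factors in Theorem 3 are large and have not been optimized.

The dependence on the number of actions is also open. Theorem 2 reaches average regret $\epsilon$ in $\tilde O(k/\epsilon^4)$ rounds, up to a factor of $\log^2 d$, and Theorem 1 needs $\tilde O(k^3/\epsilon^4)$. Theorem 3 accounts only for the factor $\epsilon^{-4}$.

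> Is $\tilde\Theta(k/\epsilon^4)$ the number of rounds needed to give every exactly best-responding agent with $k$ actions average swap regret $\epsilon$ in Hilbert space, for all $k$ polynomial in $1/\epsilon$?
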